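\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{thAa}{Theorem A1}
\newtheorem*{thAb}{Theorem A2}
\newtheorem*{thAc}{Theorem A3}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Malliavin--Rubel problem for arbitrary zeros]{Balayage on a system of rays and the Malliavin--Rubel problem for arbitrary distributions of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

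\begin{abstract}
The Malliavin--Rubel problem asks on which distributions of points $Z$ a nonzero entire function of exponential type can vanish if its modulus on a line does not exceed that of a given function $g$. We give a criterion with no restriction on $Z$. It holds for every $g$ whose zeros off the line are not exponentially close to it, and for subharmonic functions it holds with no restriction at all. When the zeros of $g$ do not cluster along the line, the criterion is the Malliavin--Rubel inequality with a Beurling--Malliavin sum added to its left side. The results are proved for any order $\rho$ and any system of rays with complementary angles at least $\pi/\rho$. As an application we characterize the systems of exponentials with arbitrary complex exponents that are complete on a closed strip.

Bibliography: 16 titles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

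\subsection{Origins and subject of the paper}

A \emph{distribution of points} $Z$ is a locally finite family of points of $\CC$ with multiplicities. We identify it with its counting measure and write $f(Z)=0$ if $f$ vanishes on $Z$ with at least these multiplicities. A \emph{charge} is a real Radon measure, and $\nu_u=\frac1{2\pi}\Delta u$ is the Riesz charge of a $\delta$-subharmonic function $u$. Area measure is denoted by $dm$. The letters $C,c$ stand for positive constants that may change from line to line.

Khabibullin, Shmeleva and Abdullina \cite{KS,KSA} developed balayage on a system of rays in order to relate the growth of an entire function on the rays to its zeros. The basic problem of this kind, to which the third part \cite{KE} of their series turns, is the following. Let $g\not\equiv0$ be an entire function of exponential type, with distribution of zeros $W$. For which $Z$ is there an entire function $f$ of exponential type such that
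\begin{equation}\label{prob}
f\not\equiv0,\qquad f(Z)=0,\qquad |f(x)|\le|g(x)|\quad\text{for all }x\in\RR\,?
\end{equation}
The question is traced in \cite{Kh24} to Carlson, Carleman, Schwartz, Leont'ev, Levin and Kahane. It is usually posed on the imaginary axis; we have rotated the plane.

Two classical theorems treat opposite cases. Malliavin and Rubel \cite{MR} considered points on a ray perpendicular to the line, where the answer is an inequality between logarithmic sums. Beurling and Malliavin \cite{BM62,BM67} considered $g=1$, where the answer depends on how the points cluster along the line.

Khabibullin extended the first theorem to arbitrary $Z$ at the price of an extra factor $e^{\e|x|}$ in the majorant and an exceptional set \cite{Kh89}. He removed this loss when $Z$ and $W$ are separated from the line by angles \cite{Kh91}. After further progress, including \cite{Sal}, the strongest result is \cite{Kh24}. There $g$ is arbitrary, and the inequality is obtained even in a strip, but the part of $Z$ in some pair of angles around the line must have finite Beurling--Malliavin (Redheffer) density. For majorants with a convergent logarithmic integral there are criteria in terms of test functions \cite{Kh94,BTK}.

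This leaves the case where the two effects interact: the logarithmic integral of $g$ diverges, and $Z$ has infinite Beurling--Malliavin density along the line. It is pointed out in \cite{Kh24} that logarithmic sums alone cannot give the answer without restrictions near the line. We find the missing term.

Subsection \ref{line} states the results for the line. They are special cases of Theorems \ref{th3} and \ref{th4}, which concern any order $\rho$ and any system of rays whose complementary angles are at least $\pi/\rho$. These are the angles for which \cite{KSA} introduces balayage of positive genus. We do not treat smaller angles, and we do not estimate the type of $f$.

Several ingredients come from earlier work. Sums of squares over intervals and the use of the Dirichlet integral go back to \cite{BM62,BM67}; see also \cite{Koo,MP}. Hahn--Banach duality with test functions is used in this subject in \cite{Kh94,BTK}. Balancing logarithmic sums by additional masses is the device of \cite{MR,Kh91}. The redistribution of mass in \S\,\ref{s3} is a nonlocal form of partial balayage \cite{GS}. The main new step is to compute the cost of this redistribution up to a bounded error, simultaneously on all intervals $(r,R)$. The Beurling--Malliavin theorems are not used in the proofs of our theorems.

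\subsection{The case of a line}\label{line}

\subsubsection{A geometric criterion}
The logarithmic sums of $Z$ are
\[
\ell_Z^{\pm}(r,R)=\sum_{\substack{z\in Z,\ \pm\Im z>0\\ r<|z|\le R}}\frac{|\Im z|}{|z|^2}.
\]
For an interval $I\subset\RR$ put $d_I=\dist(0,I)$. Let $\omega(z,I)$ be the angle under which $I$ is seen from $z$, divided by $\pi$; for real $z$ it equals $\mathbf 1_I(z)$. Call $I$ \emph{$a$-heavy} for $Z$ if
\[
0<|I|\le d_I\quad\text{and}\quad\sum_{z\in Z,\ |z|\le4d_I}\omega(z,I)\ge a|I|.
\]
Put
\begin{equation}\label{BZ}
B_Z^a(r,R)=\sup\sum_I\Bigl(\frac{|I|}{d_I}\Bigr)^2,
\end{equation}
the supremum being taken over finite families of disjoint $a$-heavy intervals in $\{r\le|x|\le R\}$. We call $Z$ \emph{tame} if $B_Z^a(2,\infty)<\infty$ for some $a$. For example, a distribution of finite upper density that is separated from $\RR$ by angles is tame.

\begin{thAa}
Let $g\not\equiv0$ be an entire function of exponential type with zeros $W$, and let $Z$ be any distribution of points. Problem \eqref{prob} has a solution if $Z$ has finite upper density and there are $a,C$ such that, for both signs,
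\begin{equation}\label{A1}
\ell_Z^\pm(r,R)+B_Z^a(r,R)\le\ell_W^\pm(r,R)+C\qquad(2\le r<R).
\end{equation}
If at least one of $Z$ and $W$ is tame, these conditions are also necessary.
\end{thAa}

For $g=1$ and real $Z$, condition \eqref{A1} says that the Beurling--Malliavin density is finite. For tame $Z$ the term $B_Z^a$ can be omitted, and \eqref{A1} is the Malliavin--Rubel inequality. The distributions allowed in \cite{Kh24} are tame: their part near $\RR$ lies among the zeros of a function of exponential type bounded on $\RR$, by \cite{BM67}, and Theorem A1 with $g=1$ applies to that part.

\begin{example}
Let $m_n,k_n=O(2^n)$ be nonnegative integers. Let $Z$ consist of the points $2^n$ with multiplicities $m_n$, and let $g(z)=\prod_n(1+4^{-n}z^2)^{k_n}$. Here $\ell_Z^\pm=0$, and for large $a$ the longest heavy interval at $2^n$ has length $m_n/a$. So \eqref{prob} is solvable if and only if, for some $C$,
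\[
\sum_{n=p}^q\Bigl(\frac{m_n}{2^n}\Bigr)^2\le C\Bigl(1+\sum_{n=p}^q\frac{k_n}{2^n}\Bigr)\qquad\text{for all }p\le q.
\]
\end{example}

\subsubsection{A criterion without tameness}
If neither $Z$ nor $W$ is tame, clusters of $W$ may compensate clusters of $Z$, as they do when $Z=W$. This is measured by test functions. For $V\in C_c^\infty(0,\infty)$ let $PV$ be the Poisson integral, in both half-planes, of the odd extension of $V$. Put
\begin{gather}
\Gamma=\{z:|z|\ge1,\ |\arg z|\le\pi/4\},\notag\\
\mathcal T(r,R)=\Bigl\{V\in C_c^\infty(r,R):\ V\ge0,\ -\partial_yPV(x+i0)\le\frac1{2x^2}\text{ on }(r,R)\Bigr\},\label{Tclass}\\
\Phi^a_{Z,W}(r,R)=\sup_{V\in\mathcal T(r,R)}\Bigl(\sum_{z\in Z\cap\Gamma}PV(z)-\sum_{w\in W\cap\Gamma}PV(w)-a\int V\,dx\Bigr).\notag
\end{gather}

\begin{thAb}
Let $g,W,Z$ be as in Theorem A1. Suppose that, for some $\kappa_0<1$, all but finitely many nonreal $w\in W$ satisfy $|\Im w|\ge\exp(-|w|^{\kappa_0})$. Then \eqref{prob} has a solution if and only if $Z$ has finite upper density and there are $a,C$ such that, for both signs,
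\[
\ell_Z^\pm(r,R)+\Phi^a_{Z,W}(r,R)+\Phi^a_{-Z,-W}(r,R)\le\ell_W^\pm(r,R)+C\qquad(2\le r<R).
\]
\end{thAb}

Real zeros of $g$ are not restricted. The hypothesis on the nonreal zeros is not needed for the subharmonic version of the problem (Theorem \ref{th3}). For entire functions it cannot be dropped (Proposition \ref{sharp}).

\subsubsection{Completeness of exponentials on a closed strip}
For $b\ge0$ let $\mathcal A_b$ be the space of functions continuous on the strip $\{|\Re s|\le b\}$ and holomorphic inside it, with uniform convergence on compact subsets of the closed strip. Let $\operatorname{Exp}^Z$ consist of the functions $s^ke^{zs}$, where $z\in Z$ and $k$ is less than the multiplicity of $z$.

\begin{thAc}
For any $Z\subset\CC$, the system $\operatorname{Exp}^Z$ is incomplete in $\mathcal A_b$ if and only if $Z$ has finite upper density and there are $a,C$ such that, for both signs,
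\begin{equation}\label{A3}
\ell_Z^\pm(r,R)+B_Z^a(r,R)\le\frac b\pi\log\frac Rr+C\qquad(2\le r<R).
\end{equation}
\end{thAc}

For $Z$ on the positive imaginary half-axis this is the completeness theorem of \cite{MR}.

\section{Balayage on a ray and test functions}

\subsection{Kernels}
Write $\zeta=\xi+i\eta$. The ray $(0,\infty)$ divides the half-plane $\Pi=\{\xi>0\}$ into two quadrants. Their Poisson kernel on the ray and their Green function are
\[
p(\zeta,t)=\frac{|\eta|}\pi\Bigl(\frac1{|\zeta-t|^2}-\frac1{|\zeta+t|^2}\Bigr)=\frac{4t\xi|\eta|}{\pi|\zeta^2-t^2|^2},\qquad
G(\zeta,w)=\log\Bigl|\frac{\zeta^2-\bar w^2}{\zeta^2-w^2}\Bigr|.
\]
We set $G(\zeta,w)=0$ unless $\zeta$ and $w$ lie in the same open quadrant. Then $PV(\zeta)=\int p(\zeta,t)V(t)\,dt$ off the ray, and $PV=V$ on it. The formulas give
\begin{gather}
p(\zeta,t)\le\frac{Ct|\zeta||\eta|}{(t+|\zeta|)^4},\quad|\nabla_\zeta p(\zeta,t)|\le\frac{Ct|\zeta|}{(t+|\zeta|)^4}\qquad\text{if }|\zeta-t|\ge\frac{t+|\zeta|}{10},\label{pest}\\
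0\le G(\zeta,w)\le\log\Bigl(1+\frac{2|\eta|}{|\zeta-w|}\Bigr),\qquad G(\zeta,w)\le\frac{C|\zeta||\eta|}{|w|^2}\quad\text{if }|w|\ge2|\zeta|.\label{Gest}
\end{gather}

Let $\mathcal M$ be the class of charges $\gamma$ on $(0,\infty)$ such that, for some $D$,
\begin{equation}\label{Mclass}
|\gamma|((0,s])\le Ds\quad(s>0),\qquad|\gamma|\le D\,dt\ \text{ on }(0,1/2).
\end{equation}
Let $\tau$ be a charge on $\Gamma$ with $|\tau|(\{|\zeta|\le s\})=O(s)$. Its \emph{balayage} $\hat\tau$ on the ray is defined by $\int V\,d\hat\tau=\int PV\,d\tau$. Splitting $\tau$ at $|\zeta|=2s$ and using \eqref{pest}, we see that $\hat\tau\in\mathcal M$.

\subsection{The normal derivative}
For $V\in C_c^\infty(0,\infty)$ put $LV(x)=-\frac1\pi\partial_\eta PV(x+i0)$. The usual formula for the normal derivative of a Poisson integral, applied to the odd extension, gives
\begin{equation}\label{L}
LV(x)=\frac1{\pi^2}\,\mathrm{p.v.}\!\int_0^\infty\bigl(V(x)-V(t)\bigr)\frac{4xt\,dt}{(x^2-t^2)^2}+\frac{2V(x)}{\pi^2x}.
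\end{equation}
The operator $L$ is symmetric, and $L[V(\lambda\,\cdot)]=\lambda(LV)(\lambda\,\cdot)$. If $V\ge0$, then $LV\le0$ off $\supp V$. Also $|LV(t)|\le C_V\min(t,t^{-3})$.

Hence, if $\Omega$ is a function or a measure against which $\min(t,t^{-3})$ is integrable, $L\Omega$ is defined as a distribution on $(0,\infty)$ by $\langle L\Omega,V\rangle=\int\Omega\,LV$. For smooth $\Omega$ it is still given by \eqref{L}. For functions $\Omega$ we have
\begin{equation}\label{riesz}
\tfrac1{2\pi}\Delta(-P\Omega)=L\Omega\quad\text{in }\Pi,
\end{equation}
where the right side is placed on the ray. Indeed, for $\Omega\in C_c^\infty$ this is the jump of the normal derivative, and both sides depend continuously on $\Omega$ in the weighted $L^1$ norm.

\begin{definition}
For $\gamma\in\mathcal M$, a \emph{damping function} is a function $\Omega\ge0$ on $(0,\infty)$ that vanishes on $(0,1/4]$, satisfies $\int_0^t\Omega=O(t^2)$, and satisfies $L\Omega\ge\gamma-A\,dt$ for some constant $A$. The \emph{cost} of a function $\Omega$ on $(r,R)$ is
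\[
J(\Omega;r,R)=\frac1{2\pi}\int_r^R\frac{\Omega(t)}{t^2}\,dt.
\]
\end{definition}

Thus $\gamma-L\Omega$ is a redistribution of $\gamma$ whose density is bounded above. The inequality in \eqref{Tclass} reads $LV\le1/(2\pi t^2)$ on $(r,R)$. For any charge $\gamma$ on $(0,\infty)$ put
\[
\Phi_\gamma^a(r,R)=\sup_{V\in\mathcal T(r,R)}\int V\,(d\gamma-a\,dt)\ \ge0.
\]
Since $LV\le0$ outside $(r,R)$,
\begin{equation}\label{weak}
\Omega\ge0,\quad L\Omega\ge\gamma-a\,dt\quad\Longrightarrow\quad\Phi^a_\gamma(r,R)\le J(\Omega;r,R).
\end{equation}

\subsection{A first damping function}
Choose $\chi\in C_c^\infty(1/2,2)$ with $0\le\chi\le1$ and $\chi=1$ near $1$. Put $e(t)=\chi(t)\log\frac{t+1}{|t-1|}$. By \eqref{riesz}, $L$ maps the logarithm here to $\delta_1$. The logarithm differs from $e$ by a smooth function, so $Le=\delta_1-e_1$ with $e_1$ locally bounded. Since $e$ has compact support, $|e_1(t)|\le C\min(t,t^{-3})$.

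For a positive measure $\beta$ on $[1/2,\infty)$ satisfying \eqref{Mclass} put
\[
\Omega_\beta(t)=\int e(t/s)\,d\beta(s),\qquad E_\beta(t)=\int|e_1(t/s)|\,\frac{d\beta(s)}s.
\]
Both functions are additive in $\beta$. By scaling and \eqref{Mclass},
\begin{equation}\label{crude}
L\Omega_\beta\ge\beta-E_\beta\,dt,\qquad0\le E_\beta\le CD,\qquad J(\Omega_\beta;T,2T)\le CD\quad(T>0).
\end{equation}
If $\beta$ is carried by $[s_1,s_2]$, then $\Omega_\beta$ vanishes outside $[s_1/2,2s_2]$.

\section{Partial balayage of a charge on a ray}\label{s3}

\subsection{Two lemmas}
The first lemma is a form of Kato's inequality.

\begin{lemma}\label{kato}
Let $\Omega_1$ be a positive measure whose absolutely continuous part has density $\Omega_1'$, and let $\Omega_2\ge0$ be a function. Suppose that $\min(t,t^{-3})$ is integrable against both. If $\gamma$ is a charge and $L\Omega_1\ge\gamma$, $L\Omega_2\ge\gamma$ on an open interval, then $L\min(\Omega_1',\Omega_2)\ge\gamma$ on that interval.
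\end{lemma}

\begin{proof}
First let $\Omega_1,\Omega_2,\gamma$ be smooth, and put $F=\Omega_1-\Omega_2$. Let $\Theta$ be smooth and convex, with $\Theta(0)=0$ and $0\le\Theta'\le1$. Convexity and \eqref{L} give $L\Theta(F)\le\Theta'(F)LF$. Therefore
\[
L\bigl(\Omega_1-\Theta(F)\bigr)\ge\bigl(1-\Theta'(F)\bigr)L\Omega_1+\Theta'(F)L\Omega_2\ge\gamma
\]
on the interval. Now let $\Theta(x)\to x^+$.

In general put $\Omega_i^\e=\int\Omega_i(\lambda\,\cdot)\phi_\e(\lambda)\,d\lambda$, where $\phi_\e\ge0$ is a smooth approximate identity at $1$. On a slightly smaller interval both $L\Omega_i^\e$ majorize the same smooth function $\gamma^\e=\int\lambda\gamma(\lambda\,\cdot)\phi_\e(\lambda)\,d\lambda$. Hence so does $L\min(\Omega_1^\e,\Omega_2^\e)$. As $\e\to0$, we have $\Omega_1^\e\to\Omega_1'$ almost everywhere and $\Omega_2^\e\to\Omega_2$ in the weighted $L^1$ norm. So the minima converge in that norm, while $\gamma^\e\to\gamma$ in distributions.
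\end{proof}

\begin{lemma}\label{HB}
Let $\Omega^*\ge0$ be integrable with compact support in $(r,R)$, and let $\gamma$ be a charge with $L\Omega^*\ge\gamma$ on $(0,\infty)$. Then there is a function $\Omega$ such that
\[
0\le\Omega\le\Omega^*,\qquad L\Omega\ge\gamma\ \text{ on }(0,\infty),\qquad J(\Omega;r,R)\le\Phi_\gamma^0(r,R).
\]
\end{lemma}

\begin{proof}
The number $\Phi=\Phi^0_\gamma(r,R)$ is finite by \eqref{weak}. For $\phi\in C[r,R]$ put $N(\phi)=\Phi\max_{[r,R]}(2\pi t^2\phi(t))^+$. By homogeneity, $\int V\,d\gamma\le N(LV)$ for all $0\le V\in C_c^\infty(r,R)$. Taking the infimum over these $V$, put
\[
\widetilde N(\phi)=\inf_V\Bigl(N(\phi+LV)-\int V\,d\gamma\Bigr).
\]
This functional is sublinear, and $-N(-\phi)\le\widetilde N(\phi)\le N(\phi)$. By the Hahn--Banach theorem it has a linear minorant. The minorant is at most $N$, so it is a positive measure $\Omega_1$ on $[r,R]$ with $\int(2\pi t^2)^{-1}d\Omega_1\le\Phi$. The inequality $\widetilde N(-LV)\le-\int V\,d\gamma$ shows that $L\Omega_1\ge\gamma$ on $(r,R)$.

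Put $\Omega=\min(\Omega_1',\Omega^*)$. By Lemma \ref{kato}, $L\Omega\ge\gamma$ on $(r,R)$. If $V\ge0$ is supported outside $\supp\Omega^*$, then $LV\le0$ on $\supp\Omega^*$, so
\[
\int\Omega\,LV\ge\int\Omega^*LV\ge\int V\,d\gamma.
\]
A partition of unity completes the proof.
\end{proof}

\subsection{The cost up to a bounded error}
From now on, $O(1)$ terms are bounded uniformly in $2\le r<R$.

\begin{theorem}\label{th1}
For every $\gamma\in\mathcal M$ and $a\ge0$ there is a damping function $\Omega$ for $\gamma$ such that
\[
J(\Omega;r,R)\le\Phi^a_\gamma(r,R)+O(1).
\]
\end{theorem}

\begin{proof}
Let $\beta$ be the restriction of $\gamma^+$ to $[1/2,\infty)$, and let $E=\sup E_\beta$. First fix $r=2^k$ and $R=2^n$ with $1\le k<n$. Let $\beta'$ be the restriction of $\beta$ to $[4r,R/4]$, and put $\beta''=\beta-\beta'$. The charge
\[
\gamma'=\beta'-\gamma^--(a+E)\,dt
\]
satisfies $\gamma'\le L\Omega_{\beta'}$ and $\gamma'\le\gamma-a\,dt$. Lemma \ref{HB} gives $\Omega'$ with $0\le\Omega'\le\Omega_{\beta'}$, $L\Omega'\ge\gamma'$ and $J(\Omega';r,R)\le\Phi^a_\gamma(r,R)$.

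Put $\Omega_{k,n}=\Omega'+\Omega_{\beta''}$. The function $\Omega_{\beta''}$ vanishes on $(8r,R/8)$, so \eqref{crude} gives
\begin{gather*}
0\le\Omega_{k,n}\le\Omega_\beta,\qquad L\Omega_{k,n}\ge\gamma-(a+2E+D)\,dt,\\
J(\Omega_{k,n};2^k,2^n)\le\Phi_\gamma^a(2^k,2^n)+CD.
\end{gather*}
The constants do not depend on $k,n$. By Lemma \ref{kato} and dominated convergence, $\Omega=\inf_{k,n}\Omega_{k,n}$ is a damping function for $\gamma$. It satisfies the required estimate whenever $r$ and $R$ are powers of $2$. In general, shrink $(r,R)$ to such an interval; by \eqref{crude} this changes the cost by $O(1)$.
\end{proof}

\subsection{The cost in terms of heavy intervals}
Let $\beta\in\mathcal M$ be positive. Call an interval $I\subset(0,\infty)$ \emph{$a$-heavy} for $\beta$ if $0<|I|\le d_I$ and $\beta(I)\ge a|I|$. Define $B_\beta^a(r,R)$ by \eqref{BZ}, using intervals in $[r,R]$. Call $\beta$ \emph{tame} if $B^a_\beta(2,\infty)<\infty$ for some $a$.

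\begin{theorem}\label{th2}
Let $\beta,\beta'\in\mathcal M$ be positive, and let $a>0$.
\begin{enumerate}[\rm(i)]
\item There is a damping function $\Omega$ for $\beta$ with $J(\Omega;r,R)\le B_\beta^a(r,R)+O(1)$.
\item If $\beta$ or $\beta'$ is tame, then $B_\beta^b(r,R)\le\Phi^a_{\beta-\beta'}(r,R)+O(1)$ for some $b$.
\end{enumerate}
\end{theorem}

We begin with an estimate on one block. Let $T=2^k$, $k\ge-1$, and let $\beta_T$ be the restriction of $\beta$ to $[T,2T)$. If $b>2D$, this block is not $b$-heavy. Consider its maximal $b$-heavy half-open dyadic subintervals, and let $Q_b(T)$ be the sum of the squares of their lengths.

Each of these intervals satisfies $\beta(I)<2b|I|$, because its dyadic parent is not heavy. Outside their union $\beta_T\le b\,dt$, because every dyadic interval meeting that set is not heavy. If $b\ge a>2D$, the maximal $b$-heavy intervals inside a maximal $a$-heavy interval $I$ have total length at most $2a|I|/b$. Therefore
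\begin{equation}\label{scal}
Q_b(T)\le4(a/b)^2Q_a(T).
\end{equation}

\begin{lemma}\label{block}
There is an absolute constant $C_0$ such that, if $b>2D$, $0\le V\in C_c^\infty(0,\infty)$ and $LV\le1$, then
\[
\int V\,d\beta_T\le C_0b\Bigl(\int V\,dt+Q_b(T)\Bigr).
\]
\end{lemma}

\begin{proof}
In the upper quadrant $-\partial_\eta PV=\pi P(LV)\le\pi$. By Green's formula, the Dirichlet integral of $PV$ over this quadrant equals
\begin{equation}\label{dir}
\pi\int V\,LV\,dt\le\pi\int V\,dt.
\end{equation}
Let $I$ be a maximal $b$-heavy dyadic interval, of length $l$. Let $\mathcal D_I$ be the Dirichlet integral of $PV$ over the square $I\times(0,l)$. For $x\in I$ we use the bound on $\partial_\eta PV$, then Harnack's inequality on the segment $I+il$, and then the Cauchy--Schwarz inequality:
\begin{align*}
V(x)\le\pi l+PV(x+il)&\le\pi l+\frac Cl\int_IPV(t+il)\,dt\\
&\le\pi l+\frac Cl\int_IV\,dt+C\mathcal D_I^{1/2}.
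\end{align*}
Since $\beta(I)<2bl$, it follows that $\int_IV\,d\beta\le Cb\,(l^2+\int_IV\,dt+\mathcal D_I)$. The squares are disjoint. Sum over $I$, use \eqref{dir}, and add the part of $\beta_T$ that is at most $b\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) Since $B^a_\beta$ decreases with $a$, we may assume $a>2D$. Put $b=\max(a,48C_0a^2)$. If $V\in\mathcal T(T/4,8T)$, then $LV\le3T^{-2}$ everywhere. Lemma \ref{block} and \eqref{scal} give
\[
\int V\,d\beta_T-C_0b\int V\,dt\le\frac{3C_0bQ_b(T)}{T^2}\le\frac{Q_a(T)}{4T^2}.
\]
Apply Lemma \ref{HB} on $(T/4,8T)$ with $\Omega^*=\Omega_{\beta_T}$ and
\[
\gamma_T=\beta_T-\bigl(C_0b\,\mathbf 1_{(T/4,8T)}+E_{\beta_T}\bigr)\,dt.
\]
We obtain $\Omega_T$ with $0\le\Omega_T\le\Omega_{\beta_T}$, $L\Omega_T\ge\gamma_T$ and $J(\Omega_T;0,\infty)\le Q_a(T)/(4T^2)$.

Put $\Omega=\sum_T\Omega_T$. By \eqref{crude} and \eqref{Mclass}, $L\Omega\ge\beta-(5C_0b+CD)\,dt$, and $\Omega$ is a damping function. The blocks contained in $[r,R]$ contribute at most $B^a_\beta(r,R)$ to $J(\Omega;r,R)$, since $d_I\le2T$ in each block. A bounded number of other blocks contribute, each at most $CD$.

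(ii) If $\beta$ is tame, the assertion follows from $\Phi\ge0$. So let $B^{a'}_{\beta'}(2,\infty)<\infty$. Fix $V_0\in C_c^\infty(-1,1)$ with $0\le V_0\le1$ and $V_0=1$ on $[-1/2,1/2]$. For an interval $I$ with centre $x_I$ and $|I|\le d_I/10$ put
\begin{equation}\label{bump}
V_I(t)=c_0\frac{|I|}{d_I^2}\,V_0\Bigl(\frac{t-x_I}{|I|}\Bigr).
\end{equation}
This function is supported in the open doubled interval $2I$. By scaling, $LV_I\le Cc_0d_I^{-2}$ on $2I$, while $LV_I\le0$ elsewhere. So, if the absolute constant $c_0$ is small, $\sum V_I\in\mathcal T(r,R)$ whenever the intervals $2I$ are disjoint and lie in $(r,R)$.

Let $b\ge20D$, so that $b$-heavy intervals satisfy $|I|\le d_I/10$. Take a finite disjoint family of them in $[r,R]$. Discard those that meet $[r,2r]$ or $[R/2,R]$; they contribute $O(1)$ to the sum \eqref{BZ}. From the rest select, in order of decreasing length, a maximal subfamily with disjoint intervals $2I$. Every unselected interval lies in $5I$ for some selected $I$ that is at least as long. Hence the sum \eqref{BZ} over the rest is at most $20$ times the sum over the selected intervals.

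The selected intervals with $\beta'(2I)\ge2a'|I|$ contribute at most $B^{a'}_{\beta'}(2,\infty)$ to the last sum. For each of the others,
\[
\int V_I\,(d\beta-d\beta'-a\,dt)\ge c_0(b-2a'-2a)\frac{|I|^2}{d_I^2}\ge20\frac{|I|^2}{d_I^2}
\]
if $b$ is large. Testing with the sum of these $V_I$ proves (ii).
\end{proof}

\section{Subharmonic and entire functions with a majorant on a system of rays}

\subsection{The main theorems}
Fix $\rho>0$. A measure $\mu$ has \emph{finite upper density} if $\mu(\{|z|\le r\})=O(r^\rho)$. A subharmonic function $u\not\equiv-\infty$ has \emph{finite type} if $u(z)\le C(1+|z|^\rho)$, and an entire function $f$ has finite type if $\log|f|$ does.

Let $S$ be the union of the closed rays $l_j$ from the origin with arguments $\theta_1<\dots<\theta_n<\theta_{n+1}=\theta_1+2\pi$. Indices of rays are taken modulo $n$. We assume that
\[
\alpha_j=\theta_{j+1}-\theta_j\ge\pi/\rho\qquad(j=1,\dots,n).
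\]
The open angle $\angle_j$ between $l_j$ and $l_{j+1}$ is called \emph{critical} if $\alpha_j=\pi/\rho$.

The variable $\zeta_j=(ze^{-i\theta_j})^\rho$ maps the sector $|\arg z-\theta_j|<\pi/(2\rho)$ onto $\Pi$, and these sectors are disjoint. It also maps a critical angle $\angle_j$ onto the upper half-plane. We parametrize the rays by $t=|z|^\rho$ and write $h_j(t)=h(t^{1/\rho}e^{i\theta_j})$. For a charge $\tau$ of finite upper density let $\tau_j$ be its restriction to $\{\zeta_j\in\Gamma\}$, and let $\hat\tau_j\in\mathcal M$ be the balayage of $\tau_j$ in the variable $\zeta_j$. For a critical angle put
\[
\ell^j_\tau(r,R)=\int_{z\in\angle_j,\ r<|\zeta_j|\le R}\frac{\Im\zeta_j}{|\zeta_j|^2}\,d\tau(z).
\]
We shall use the following condition on a distribution of points $W$:
\begin{equation}\label{H}
\begin{gathered}
\text{for some }\kappa_0<\rho,\text{ all but finitely many }w\in W\setminus S\\
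\text{satisfy }\dist(w,S)\ge\exp(-|w|^{\kappa_0}).
\end{gathered}
\end{equation}

\begin{theorem}\label{th3}
Let $M$ be a subharmonic function of finite type with Riesz measure $\nu$, and let $\mu$ be any positive Radon measure on $\CC$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item There is a subharmonic function $u\not\equiv-\infty$ of finite type with $\nu_u\ge\mu$ and $u\le M$ on $S$.
\item The measure $\mu$ has finite upper density and, with $\gamma_j=\hat\mu_j-\hat\nu_j$, there is $a$ such that for every critical angle $\angle_j$
\[
\sup_{2\le r<R}\Bigl(\ell^j_{\mu-\nu}(r,R)+\Phi^a_{\gamma_j}(r,R)+\Phi^a_{\gamma_{j+1}}(r,R)\Bigr)<\infty.
\]
\end{enumerate}
If $\mu=Z$ is a distribution of points and $M=\log|g|$, where $g$ is entire and its zeros satisfy \eqref{H}, they are also equivalent to
\begin{enumerate}[\rm(c)]
\item There is an entire function $f\not\equiv0$ of finite type with $f(Z)=0$ and $|f|\le|g|$ on $S$.
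\end{enumerate}
\end{theorem}

\begin{theorem}\label{th4}
Let $M,\nu,\mu$ be as in Theorem \ref{th3}, and consider the condition
\begin{enumerate}[\rm(d)]
\item The measure $\mu$ has finite upper density, and there is $a$ such that for every critical angle $\angle_j$
\[
\sup_{2\le r<R}\Bigl(\ell^j_{\mu-\nu}(r,R)+B^a_{\hat\mu_j}(r,R)+B^a_{\hat\mu_{j+1}}(r,R)\Bigr)<\infty.
\]
\end{enumerate}
It implies {\rm(a)}. If $\mu=Z$ and $M=\log|g|$, it implies {\rm(c)}, with no restriction on the zeros of $g$. Conversely, {\rm(a)} implies {\rm(d)} provided that, for every side $l_j$ of a critical angle, at least one of $\hat\mu_j,\hat\nu_j$ is tame.
\end{theorem}

\subsection{Green's and Carleman's formulas}
Let $\varphi$ be a Lipschitz function with compact support in $\CC\setminus\{0\}$. Suppose that $\Delta\varphi=\psi\,dm+\psi_1\,dt$, where the second term is carried by $S$ and $\psi,\psi_1$ are bounded. Then, for $\delta$-subharmonic $h$,
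\begin{equation}\label{green}
2\pi\int\varphi\,d\nu_h=\int h\psi\,dm+\int_Sh\psi_1\,dt.
\end{equation}
For subharmonic $h$ this follows by radial mollification and monotone convergence, since $h$ is integrable on segments.

We need two more consequences of the Riesz representation. First, the restrictions of a $\delta$-subharmonic function to parallel segments depend continuously on the segment in the $L^1$ norm. Second, the value of a subharmonic function at a point is the limit of its averages over shrinking segments that end there. In particular, an inequality between subharmonic functions that holds almost everywhere on $S$ holds everywhere on $S$.

Let $\mathcal E$ be the class of $\delta$-subharmonic functions $h$ in $\CC\setminus\{0\}$ for which the following three quantities are $O(T)$ as $T\to\infty$:
\begin{itemize}
\item the mean of $|h|$ over the annulus $T\le|z|^\rho\le2T$;
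\item the $|\nu_h|$-measure of the part of this annulus outside $S$;
\item the means of the functions $|h_j|$ over $(T,2T)$.
\end{itemize}
Subharmonic functions of finite type belong to $\mathcal E$. The first two bounds follow from Jensen's formula. The third is the estimate $\int_1^R|u(xe^{i\theta})|\,dx=O(R^{\rho+1})$, a special case of \cite[Theorem A3]{KSA}.

\begin{lemma}[{Carleman's formula; cf.\ \cite[\S\,4.3]{KSA}}]\label{carl}
If $h\in\mathcal E$ and $\angle_j$ is critical, then
\[
J(h_j;r,R)+J(h_{j+1};r,R)=\ell^j_{\nu_h}(r,R)+O(1).
\]
\end{lemma}

\begin{proof}
Apply \eqref{green} to the function equal to $\chi(|\zeta_j|)\Im\zeta_j/|\zeta_j|^2$ in $\angle_j$ and to zero elsewhere. Here $\chi$ is a standard smooth cutoff, equal to $1$ on $[r,R]$ and supported in $[r/2,2R]$. Each side of the angle carries the part $\chi(t)t^{-2}dt$ of the Laplacian. The rest of the Laplacian lies in the two end annuli and has density $O(|\zeta_j|^{-3})$ in the variable $\zeta_j$. Since $h\in\mathcal E$, all contributions of these annuli are $O(1)$.
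\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Since $\mu\le\nu_u$, the measure $\mu$ has finite upper density. The function $h=M-u$ belongs to $\mathcal E$ and is nonnegative almost everywhere on $S$. By Lemma \ref{carl}, for each critical angle,
\[
\ell^j_{\mu-\nu}(r,R)+J(h_j;r,R)+J(h_{j+1};r,R)\le O(1).
\]
So it suffices to find $a$ such that
\begin{equation}\label{nec}
\Phi^a_{\gamma_j}(r,R)\le J(h_j;r,R)\qquad(2\le r<R).
\end{equation}

We work in the variable $\zeta=\zeta_j$. Let $\chi$ be a product of smooth functions of $|\zeta|$ and of $\arg\zeta$, with $0\le\chi\le1$ and $\chi=1$ on $\Gamma$, that vanishes for $|\zeta|\le1/2$ and for $|\arg\zeta|\ge\pi/3$. For $V\in\mathcal T(r,R)$ put $\varphi=\chi PV$. Then
\[
\Delta\varphi=-2\pi\chi\,LV\,dt+\psi\,dm,
\]
where $\psi$ vanishes outside $X=\supp\chi\setminus\Gamma$. By \eqref{pest},
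\[
PV(\zeta)+|\zeta|^2|\psi(\zeta)|\le C\int V(t)\frac{t|\zeta|^2}{(t+|\zeta|)^4}\,dt\qquad(\zeta\in X).
\]
The measures $\nu$ and $|h||\zeta|^{-2}dm$ give mass $O(T)$ to the annulus $T\le|\zeta|\le2T$. The sum of $tT^3(t+T)^{-4}$ over powers of two $T$ is bounded in $t$. Hence there is $a$, independent of $V,r,R$, such that
\[
\int_XPV\,d\nu+\frac1{2\pi}\int|h\psi|\,dm\le a\int V\,dt.
\]

At infinity $\varphi=O(|\zeta|^{-2})$ and $\nabla\varphi=O(|\zeta|^{-3})$. A radial cutoff at $|\zeta|=T$ therefore makes an error $O(1/T)$ in \eqref{green}, so \eqref{green} holds for $\varphi$. We obtain
\[
\int V\,d\gamma_j-\int_XPV\,d\nu\le\int\varphi\,d(\nu_u-\nu)=\int h_j\chi\,LV\,dt-\frac1{2\pi}\int h\psi\,dm.
\]
The first integral on the right is at most $J(h_j;r,R)$, because $h_j\ge0$ and $LV\le0$ outside $(r,R)$. This proves \eqref{nec}.
\end{proof}

\subsection{Construction of a $\delta$-subharmonic multiplier}
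Let $\Sigma_j$ be the sector $|\arg\zeta_j|\le\pi/8$. In the next proposition $\nu$ need not be the whole Riesz measure of the majorant.

\begin{propos}\label{constr}
Let $\mu,\nu$ be positive measures of finite upper density, and let $\Omega_j$ be damping functions for $\gamma_j=\hat\mu_j-\hat\nu_j$. Suppose that for every critical angle
\begin{equation}\label{budget}
\ell^j_{\mu-\nu}(r,R)+J(\Omega_j;r,R)+J(\Omega_{j+1};r,R)\le C\qquad(2\le r<R).
\end{equation}
Then for each $\kappa\in(0,1)$ there is a $\delta$-subharmonic function $U$ on $\CC$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\nu_U\ge\mu-\nu$, and the mean of $|U|$ over $T\le|z|^\rho\le2T$ is $O(T)$.
\item $U$ is bounded above near $0$ and, up to a set of zero length, on $S$.
\item Almost everywhere in $\Sigma_j$, with $\zeta=\zeta_j$,
\[
U\le C-c|\zeta|^\kappa+C|\eta|+\int G(\zeta,w)\,d\nu_j(w).
\]
\end{enumerate}
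\end{propos}

\begin{proof}
Let $\Omega^0\ge0$ be smooth, zero on $(0,1]$ and equal to $t^\kappa$ on $[2,\infty)$. By \eqref{L}, $L\Omega^0$ is bounded. Also $J(\Omega^0;0,\infty)<\infty$. So we may add $\Omega^0$ to each $\Omega_j$ and assume $\Omega_j\ge\Omega^0$. Let $\tau$ be the restriction of $\mu-\nu$ to $\{|z|\ge1\}$.

\emph{Step 1: masses near the rays.} In the variable $\zeta=\zeta_j\in\Pi$ put
\[
H_j(\zeta)=P\Omega_j(\zeta)+\int G(\zeta,w)\,d\tau_j(w).
\]
The Riesz charge of $-G(\cdot,w)$ in $\Pi$ is $\delta_w-\hat\delta_w$. By \eqref{riesz}, the Riesz charge of $-H_j$ is $\tau_j+(L\Omega_j-\gamma_j)$, and the term in brackets is at least $-A\,dt$.

The kernel estimates give
\begin{align*}
\int_{|\zeta|<T}p(\zeta,t)\,dm(\zeta)&\le CT\min(1,T^3/t^3),\\
\int_{|\zeta|<T}G(\zeta,w)\,dm(\zeta)&\le CT^2\min(1,T^2/|w|^2).
\end{align*}
Hence $\int_{|\zeta|<T}|H_j|\,dm=O(T^3)$. They also give $H_j=O(|\zeta|^2)$ as $\zeta\to0$. By \eqref{Gest}, the Green potential on the line $\Im\zeta=\eta$ tends to zero in $L^1_{\rm loc}$ as $\eta\to0$. So the restriction of $H_j$ to the ray is $\Omega_j$.

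The function $H_j$ is harmonic for $\pi/4<|\arg\zeta|<\pi/2$. Interior estimates therefore give
\[
|H_j|+|\zeta||\nabla H_j|\le C|\zeta|\min(1,|\zeta|)\qquad(\pi/3\le|\arg\zeta|\le5\pi/12).
\]
Let $\chi_j$ be a smooth function of $\arg\zeta_j$, equal to $1$ for $|\arg\zeta_j|\le\pi/3$ and to $0$ for $|\arg\zeta_j|\ge5\pi/12$. Extend $\chi_jH_j$ by zero to the plane.

\emph{Step 2: the remaining masses.} Put $\tau_0=\tau-\sum_{j=1}^n\tau_j$. Choose $\e>0$ so small that the discs $D_w=\{|z-w|<\e|w|\}$, $w\in\supp\tau_0$, meet none of the sectors $\Sigma_j$. Let $k(z,w)$ be $\log|z-w|$ minus the average of $\log|z-w'|$ over $w'\in D_w$. It vanishes for $z\notin D_w$, and $\int|k(z,w)|\,dm(z)\le C|w|^2$. Put
\[
U_0=\int k(\cdot,w)\,d\tau_0(w)-\sum_j\chi_jH_j.
\]
Then $U_0\in\mathcal E$, it is bounded near $0$, and $U_0=-H_j$ in $\Sigma_j$. In $\CC\setminus\{0\}$,
\begin{equation}\label{U0}
\nu_{U_0}=\tau+\psi\,dm+\sum_j(L\Omega_j-\gamma_j),\qquad|\psi(z)|\le C|z|^{\rho-2}\min(1,|z|^\rho).
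\end{equation}
The density $\psi$ comes from the cutoffs and from the averaging. It vanishes in all the sectors $\Sigma_j$.

\emph{Step 3: critical angles.} Let $\angle_j$ be critical, and identify it with the upper half-plane by $\zeta_j$. In this variable $\psi\,dm$ has a density, again denoted by $\psi$, that is supported in $\pi/8\le\arg w\le7\pi/8$ and satisfies $|\psi(w)|\le C\min(1,1/|w|)$. Put
\[
y(T)=\int_{|w|\le T}\frac{\Im w}{|w|^2}\,\psi(w)\,dm(w),\qquad\bar y(T)=\max_{[0,T]}y.
\]
Lemma \ref{carl} for $U_0$ and \eqref{budget} give
\[
y(R)-y(r)=-\ell^j_\tau(r,R)-J(\Omega_j;r,R)-J(\Omega_{j+1};r,R)+O(1)\ge-C.
\]
Therefore $0\le\bar y-y\le C$. Moreover $0\le\bar y'(T)\le C\min(1,1/T)$ almost everywhere.

Put $\sigma(w)=\bar y'(|w|)/\sqrt2$ for $\pi/4\le\arg w\le3\pi/4$, and $\sigma=0$ elsewhere. Then $\sigma\ge0$ and
\begin{equation}\label{drift}
\int_{|w|\le T}\frac{\Im w}{|w|^2}(\sigma-\psi)\,dm=\bar y(T)-y(T)=O(1).
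\end{equation}
Consider the Green potential of genus one
\[
U_j(\zeta)=\int\Bigl(\log\Bigl|\frac{\zeta-w}{\zeta-\bar w}\Bigr|+\frac{2\eta\Im w}{|w|^2}\Bigr)(\sigma-\psi)(w)\,dm(w).
\]
We claim that $|U_j(\zeta)|\le C\eta$. For $|w|\ge2|\zeta|$ the kernel is $O(\eta|\zeta|/|w|^2)$ by Taylor's formula, so this region contributes $O(\eta)$. In the region $|w|<2|\zeta|$, the second term of the kernel contributes $O(\eta)$ by \eqref{drift}. The first term contributes at most a constant times
\[
\int_{|w|<2|\zeta|,\ \pi/8\le\arg w\le7\pi/8}\log\Bigl(1+\frac{2\eta}{|\zeta-w|}\Bigr)\frac{dm(w)}{|w|}.
\]
This integral is homogeneous of degree one in $\zeta$. For $|\zeta|=1$ it is bounded, and it is $O(\eta)$ for small $\eta$ because $\zeta$ is then far from the sector. The claim follows.

The function $U_j$ is harmonic near the sides of the angle, and its normal derivative there is bounded. Extend it by zero outside $\angle_j$. Its Riesz charge is $(\sigma-\psi)\,dm$ in $\angle_j$ and at least $-C\,dt$ on the sides. For noncritical angles put $U_j=0$.

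\emph{Step 4: positivity.} Put
\[
K(z)=|z|^\rho\sin\frac{\pi(\arg z-\theta_j)}{\alpha_j}\qquad(z\in\overline{\angle_j}).
\]
This function is continuous on $\CC$, vanishes on $S$, and is $O(|\Im\zeta_j|)$ in $\Sigma_j$. Its Riesz measure on each ray is at least $c\,dt$. Inside $\angle_j$ we have $\Delta K=(\rho^2-\pi^2/\alpha_j^2)|z|^{-2}K\ge0$. If $\angle_j$ is not critical, this is at least $c|z|^{\rho-2}$ outside the sectors $\Sigma_j,\Sigma_{j+1}$.

By \eqref{U0}, for a large constant $A'$ the Riesz charge of $U_0+\sum_{j=1}^nU_j+A'K$ is at least $\tau$ in $\CC\setminus\{0\}$. This function is subharmonic in the punctured unit disc and bounded near $0$, so the origin is a removable singularity. Put
\[
U(z)=U_0(z)+\sum_{j=1}^nU_j(z)+A'K(z)+\int_{|w|<1}\log|z-w|\,d\mu(w).
\]
Property (i) follows from the estimates above. The last term is at most $C\log(2+|z|)$. In $\Sigma_j$ we have $P\Omega_j\ge P\Omega^0\ge c|\zeta_j|^\kappa-C$, which absorbs that term. This gives (iii). Property (ii) follows in the same way, since $U_0=-\Omega_j$ on $l_j$.
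\end{proof}

\subsection{Passage to entire functions}
We use H\"ormander's theorem \cite[Theorem 4.4.4]{Hor} in the following form. For every subharmonic function $v\not\equiv-\infty$ on $\CC$ there is an entire function $\phi\not\equiv0$ with
\[
\int|\phi|^2e^{-2v}(1+|z|^2)^{-3}\,dm<\infty.
\]

\begin{propos}\label{entire}
Let $g\not\equiv0$ be an entire function of finite type, and let $W'$ be a part of its distribution of zeros that satisfies \eqref{H}. If the hypotheses of Proposition \ref{constr} hold for $\mu=Z$ and $\nu=W'$, then {\rm(c)} holds.
\end{propos}

\begin{proof}
By \eqref{H} there is $\kappa_1\in(0,1)$ such that, in each variable $\zeta_j$, all but finitely many nonreal points $w$ of $W'$ in $\Gamma$ satisfy $|\Im w|\ge\exp(-|w|^{\kappa_1})$. Take $U$ from Proposition \ref{constr} with $\kappa\in(\kappa_1,1)$.

The function $u=\log|g|+U$ is subharmonic, and $\nu_u\ge Z$. It has finite type by (i) and the sub-mean value inequality. Let $F$ be an entire function whose distribution of zeros is $Z$. Apply H\"ormander's theorem to the subharmonic function $v=u-\log|F|$, and put $f=F\phi$. Then $f\not\equiv0$, $f(Z)=0$, and
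\begin{equation}\label{L2}
\int|f|^2e^{-2u}(1+|z|^2)^{-3}\,dm=\int|f/g|^2e^{-2U}(1+|z|^2)^{-3}\,dm<\infty.
\end{equation}
By the sub-mean value inequality, $f$ has finite type.

The points of $W'$ on $l_j$ do not contribute to the Green potential in (iii). So, by (ii), (iii) and \eqref{Gest}, $U$ is bounded above near every point of $S$. By \eqref{L2}, $f/g$ is square integrable near every such point, and hence has no poles on $S$.

For large $t$ put $\delta=t^{-1}\exp(-(3t)^{\kappa_1})$, and consider the disc $|\zeta_j-t|<\delta$. There are $O(t)$ nonreal points $w$ of $W'$ in $\Gamma$ with $|w|\le3t$. Each has $|\Im w|\ge t\delta$, so by \eqref{Gest} it contributes $O(1/t)$ to the Green potential on the disc. The points with $|w|>3t$ contribute $O(\delta)$ in total. Hence $U\le C-ct^\kappa$ on the disc.

By \eqref{L2}, $f/g$ is holomorphic in this disc, and its modulus at the centre is at most $C\delta^{-1}t^C\exp(-ct^\kappa)$. This tends to zero as $t\to\infty$. Thus $f/g$ is bounded on $S$, and it remains to multiply $f$ by a small constant.
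\end{proof}

\subsection{Proofs of Theorems \ref{th3} and \ref{th4}}
We have proved (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is immediate with $u=\log|f|$.

Suppose that (b) holds. Theorem \ref{th1} gives damping functions for the charges $\gamma_j$ that satisfy \eqref{budget}. Take $U$ from Proposition \ref{constr} and put $u=M+U-C$ with a large constant $C$. This function is subharmonic of finite type, and $\nu_u\ge\mu$. The inequality $u\le M$ holds almost everywhere on $S$, hence everywhere on $S$. This is (a). Under \eqref{H}, Proposition \ref{entire} gives (c). Theorem \ref{th3} is proved.

Suppose that (d) holds. Theorem \ref{th2}(i) gives damping functions for the measures $\hat\mu_j$ that satisfy \eqref{budget}. They are also damping functions for $\gamma_j\le\hat\mu_j$, so (a) follows as before.

To obtain (c), let $W'$ consist of the zeros of $g$ at distance at least $1$ from $S$. It satisfies \eqref{H}. Each omitted zero $w$ contributes $O(|w|^{-\rho-1})$ to $\ell^j_\nu$, and these terms are summable. So \eqref{budget} remains true with $W'$ in place of $\nu$, and Proposition \ref{entire} applies.

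Finally, (a) implies (b), and under the tameness assumption (b) implies (d) by Theorem \ref{th2}(ii). \qed

\subsection{Proofs of Theorems A1 and A2}
Take $\rho=1$ and $S=\RR$. Both half-planes are critical, $\zeta_1=z$ and $\zeta_2=-z$. Theorem A2 is then the equivalence (b)$\Leftrightarrow$(c).

For Theorem A1, let $\mu$ be a distribution of points of finite upper density, and let $I\subset[2,\infty)$ satisfy $|I|\le d_I$. We claim that
\[
\Bigl|\hat\mu_1(I)-\int_{|z|\le4d_I}\omega(z,I)\,d\mu(z)\Bigr|\le C|I|.
\]
There are $O(d_I)$ points with $|z|\le4d_I$. For those outside $\Gamma$ we have $\omega(z,I)=O(|I|/d_I)$. For those in $\Gamma$, the quantities $\omega(z,I)$ and $\hat\delta_z(I)$ differ by $O(|I|/d_I)$. The points with $|z|>4d_I$ contribute $O(|I|)$ to $\hat\mu_1(I)$ by \eqref{pest}. The claim follows, and the same holds on the negative half-axis.

Thus, for large $a$,
\[
B_\mu^{a+C}\le B^a_{\hat\mu_1}+B^a_{\hat\mu_2}\le B_\mu^{a-C},
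\]
where $B_\mu$ is defined by \eqref{BZ}. So the two notions of tameness agree, \eqref{A1} is equivalent to (d), and Theorem A1 follows from Theorem \ref{th4}. \qed

\subsection{Proof of Theorem A3}
Put $g(z)=\cosh bz$. Its zeros $W$ are tame, and $\ell^\pm_W(r,R)=\frac b\pi\log\frac Rr+O(1)$.

If $\operatorname{Exp}^Z$ is incomplete, it is annihilated by a nonzero continuous functional on $\mathcal A_b$, given by a compactly supported measure $\lambda$ on the strip. The function $f(z)=\int e^{zs}\,d\lambda(s)$ has exponential type, vanishes on $Z$, and satisfies $|f|\le Cg$ on $\RR$. Polynomials are dense in $\mathcal A_b$, so $f\not\equiv0$. Theorem A1 gives finite upper density and \eqref{A3}.

Conversely, assume these conditions. They are not affected by adding the point $0$ to $Z$ twice. Apply Theorem A1 and divide by $z^2$. We obtain $f\not\equiv0$ of exponential type with $f(Z)=0$ and, for some $b'>0$,
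\[
|f(x)|\le\frac{Ce^{b|x|}}{1+x^2},\qquad|f(iy)|\le\frac{Ce^{b'|y|}}{1+y^2}.
\]
The Laplace integrals of $f$ along the four half-axes show that its Borel transform is holomorphic outside the rectangle $|\Re s|\le b$, $|\Im s|\le b'$, with continuous boundary values on each side. P\'olya's representation \cite[Lecture 9]{Lev} then gives $f(z)=\int e^{zs}\,d\lambda(s)$, where $\lambda$ is a measure on the boundary of the rectangle. This measure defines a nonzero functional that annihilates $\operatorname{Exp}^Z$. \qed

\subsection{Zeros very close to the line}

\begin{propos}\label{sharp}
For $\rho=1$ and $S=\RR$ there are $g$ and $Z$ for which {\rm(a)} and {\rm(b)} hold and {\rm(c)} fails.
\end{propos}

\begin{proof}
Let $X_n=\{2^n+k2^{-n}:0\le k<2^n\}$, $n\ge1$. For $x\in X_n$ put
\[
\delta_x=\exp(-32^n),\qquad\e_x=\delta_x\exp(-8^n),\qquad c_x=4^{-n}.
\]
Let $Z=\{x+\delta_x\}$ and $g(z)=\prod_x\bigl(1-z^2/(x+i\e_x)^2\bigr)$, where $x$ runs over all the sets $X_n$. Then $g$ has exponential type, and $\ell^\pm_W$ is bounded. Put
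\[
u=\log|g|+\sum_x\Bigl(\log\Bigl|\frac{z-x-\delta_x}{z-x-i\e_x}\Bigr|+c_x\log\Bigl|1-\frac zx\Bigr|\Bigr)+\log\Bigl|\frac{\sin z}z\Bigr|.
\]
This function is subharmonic of finite type, and $\nu_u\ge Z$.

Let $t$ be real. If $|t-x|\le\delta_x$, the term with index $x\in X_n$ is at most $\log2+8^n+c_x\log\delta_x=\log2$. Otherwise it is at most $\log(1+\delta_x/|t-x|)+c_x\log(1+|t|)$. At most one point $x$ satisfies $|t-x|<2^{-n-1}$, and $\sum c_x=1$. Hence $u\le\log|g|+C$ on $\RR$, and (a) holds.

Suppose that $f$ satisfies (c). For $x\in X_n$ we have $|f(x)|\le|g(x)|\le\e_x\exp(C2^n)$. On the other hand, factor out the Blaschke product of $f$ in the disc $|z|<2^{n+2}$ and use Harnack's inequality. This gives
\[
|f(x)|\ge\exp(-C2^n)\prod_k\frac{|x-z_k|}{2^{n+3}},
\]
where $z_k$ runs over the $O(2^n)$ zeros of $f$ in that disc. One of these zeros is $x+\delta_x$, and $\e_x/\delta_x=\exp(-8^n)$. So, for large $n$, the function $f$ has at least two zeros, counted with multiplicity, within distance $\exp(-c4^n)$ of each $x\in X_n$.

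Let $\mu$ count these pairs of zeros. Then (a) holds for $\mu$, so (b) holds with some $a$. Put $I_n=[2^n,(1+\theta)2^n]$ with $0<\theta\le1/10$ and $4a\theta\le1$. Test with $V=\sum_{n=p}^qV_{I_n}$ from \eqref{bump}, where $p$ is large and fixed. The gradient of $PV$ is bounded independently of $q$. So moving the points of $\mu$, and the zeros $x+i\e_x$ of $g$, to the corresponding points $x$ changes $\int V\,d\gamma_1$ by $O(1)$. Therefore
\[
\int V\,(d\gamma_1-a\,dt)\ge\sum_{n=p}^qc_0\theta(1-2a\theta)-O(1)\longrightarrow\infty\qquad(q\to\infty).
\]
Since $\ell_W^\pm$ is bounded, this contradicts (b).
\end{proof}

\end{document}
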